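\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Rnn}{\mathbb R^{n+1}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Mel}{\mathcal M}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\He}{\operatorname{He}}

\begin{document}

\title[A short proof of strong unique continuation]
{A short proof of the strong unique continuation property
for fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Garofalo proved that a solution of
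\[
(\p_t-\Delta)^s u=V(x,t)u\quad\text{in }\Rnn,\qquad 0<s<1,
\]
which vanishes to infinite order backward in time at one point is zero at all
earlier times. We give a short, self-contained proof of their theorem, which
needs only that $V$ be bounded and measurable. It rests on two facts:
\begin{itemize}
\item[(i)] after a Hermite expansion in space and a Mellin transform in time,
$(\p_t-\Delta)^s$ acts by a shift and multiplication by $\Gamma(z+s)/\Gamma(z)$;
\item[(ii)] the reciprocal of this multiplier is uniformly bounded on the lines
$\Re z\in\frac14+\frac12\mathbb Z$.
\end{itemize}
Together they give a Carleman inequality that applies to the solution itself,
without cut-off functions. No extension problem, frequency function or blow-up
is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

The method of Carleman proves unique continuation by applying a weighted
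inequality to a truncation of the solution. For a differential operator the
truncation error is supported away from the singularity of the weight. For a
nonlocal operator it is not. This is one reason why the fractional powers of the
heat operator $H=\p_t-\Delta$ are usually studied through the local extension
problem of Nystr\"om and Sande \cite{NS} and of Stinga and Torrea \cite{ST}.
In this paper we show that for global solutions of
\begin{equation}\label{eq}
H^su=Vu\quad\text{in }\Rnn=\Rn_x\times\R_t,\qquad n\ge1,\quad 0<s<1,
\end{equation}
neither a truncation nor an extension is needed.

Functions may be complex valued. We write
\[
\hat u(\xi,\sigma)=\int_{\Rnn}e^{-2\pi i(\langle x,\xi\rangle+t\sigma)}u(x,t)\,dx\,dt,
\qquad \zeta=\zeta(\xi,\sigma)=4\pi^2|\xi|^2+2\pi i\sigma.
\]
With the principal branch of the power, $H^s$ is defined by
\[
\widehat{H^su}=\zeta^s\hat u,\qquad
\Dom(H^s)=\{u\in L^2(\Rnn)\mid \zeta^s\hat u\in L^2(\Rnn)\}.
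\]
We set $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and take the notion of
vanishing from \cite{BG}.

\begin{dfn}\label{D:van}
A function $u$ \emph{vanishes to infinite order backward in time} at $(x_0,t_0)$
if, for each $N>0$, one has $\|u\|_{L^\infty(Q_r(x_0,t_0))}=O(r^N)$ as $r\to0^+$.
\end{dfn}

When $V$ is bounded, every solution $u\in\Dom(H^s)$ of \eqref{eq} has a
continuous representative, see Lemma \ref{L:cont}. Pointwise statements refer to
this representative.

\begin{thrm}[Space-time strong unique continuation]\label{main}
Let $V\in L^\infty(\Rnn)$. Suppose that $u\in\Dom(H^s)$ solves \eqref{eq} and
vanishes to infinite order backward in time at $(x_0,t_0)$. Then
$u(\cdot,t)\equiv0$ for every $t\le t_0$.
\end{thrm}

Banerjee and Garofalo \cite[Theorem 1.2]{BG} proved this under the assumption
that $\|V\|_{C^1(\Rnn)}<\infty$ when $s\ge1/2$, and that
$\|V\|_{C^2(\Rnn)}+\|\langle\nabla_xV,x\rangle\|_{L^\infty(\Rnn)}<\infty$ when
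$s<1/2$. Such potentials are bounded, so Theorem \ref{main} contains their result.

We deduce Theorem \ref{main} from a single inequality. Let
$G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, $t>0$, be the heat kernel. For
$w\in L^2(\Rnn)$ and $\beta\in\R$ we define $[w]_\beta\in[0,\infty]$ by
\begin{equation}\label{norm}
[w]_\beta^2=\int_0^\infty t^{-2\beta}\int_{\Rn}|w(-x,-t)|^2\,G(x,t)\,dx\,\frac{dt}{t}.
\end{equation}
We call $w\in L^2(\Rnn)$ \emph{flat} if $[w]_\beta<\infty$ for all $\beta\ge-1/2$.

\begin{thrm}[Carleman inequality]\label{T:carl}
Let $u\in\Dom(H^s)$, and suppose that $u$ and $H^su$ are flat. Then, for
$\beta=\frac k2+\frac14$ with $k=1,2,\dots$, one has
\begin{equation}\label{carl}
[u]_\beta\le C_s\,[H^su]_{\beta-s},\qquad\text{where }\
C_s=\frac{\sqrt2\,\Gamma(\frac14)}{\Gamma(\frac14+s)}.
\end{equation}
\end{thrm}

The proof in \cite{BG} carries over to the extension problem the frequency
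function that Poon \cite{Po} used for $s=1$. It requires a De Giorgi--Nash--Moser
theory for that problem, a monotonicity formula, compactness of the Almgren
rescalings in Gaussian spaces, and a second unique continuation argument for the
blow-up limit. Extension, monotonicity and blow-up also underlie the work of
Felli, Primo and Siclari \cite{FPS} on Hardy-type potentials, and the space-like
theorem of Arya, Banerjee, Danielli and Garofalo \cite{ABDG}. These three papers
all impose conditions on derivatives of the potential. Carleman estimates for the
extension operator were obtained by Lai, Lin and R\"uland \cite{LLR} and by Arya
and Banerjee \cite{AB}.

Our argument follows a different line of work. For $s=1$, inequalities of the
form \eqref{carl} and their use in unique continuation are due to Escauriaza
\cite{E}. The idea of keeping the exponent in the gaps of the Hermite spectrum
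comes from that theory, see also \cite[Section 3]{KT}. The analysis of powers of
the Laplacian with power weights through quotients of Gamma functions appears in
Jerison and Kenig \cite{JK} and in Eilertsen \cite{Ei}. The quotient that occurs
here is the classical Mellin multiplier of one-dimensional fractional
integration, see \cite{SKM}.

The result closest to Theorem \ref{T:carl} is due to Stan
\cite[Theorem 1.1]{St}, who obtained an inequality of the same form, with a
constant given by Gamma quotients, as a high-dimensional limit of Eilertsen's
inequality. It is stated for Schwartz functions and, in our notation, for
$\beta<0$. She remarks that the other sign can be treated under an additional
hypothesis on the function. Thus the form of \eqref{carl} is not new. What we add
is a direct proof, valid for non-smooth functions in $\Dom(H^s)$, with a constant
that is uniform as $\beta\to+\infty$. Both features are needed for Theorem
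\ref{main}. For the fractional Laplacian, unique continuation was proved without
the extension by Seo \cite{Se} in the weak form, and recently by Prasad \cite{Pr}
in the strong form for $V\in L^{n/2s}_{loc}$. Prasad subtracts Taylor polynomials
from the Riesz potential and uses the vanishing of $u$ to cancel them. Analytic
continuation of the Mellin transform plays the corresponding role below.

The plan of the paper is the following.
\begin{itemize}
\item In Section \ref{S:herm} we express $[w]_\beta$ through the Mellin
transforms of the Hermite coefficients of $w$.
\item In Section \ref{S:mult} we compute the action of $H^s$ on these transforms
and prove Theorem \ref{T:carl}.
\item In Section \ref{S:proof} we absorb the potential and prove Theorem \ref{main}.
\item The Appendix, Section \ref{S:app}, shows that solutions are continuous.
This is used only to pass from ``almost everywhere'' to ``everywhere''.
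\end{itemize}

We end with two comments on the scope of the argument.
\begin{itemize}
\item[1)] No result from the papers discussed above is used. We rely only on
textbook analysis: Plancherel's theorem, completeness of the Hermite polynomials,
Young's inequality, and Euler's formulas for the Gamma function. To our knowledge
Theorem \ref{main} is new for merely bounded $V$. In particular, the condition on
$\langle\nabla_xV,x\rangle$ can be dropped, as was asked in the introduction of
\cite{BG}.
\item[2)] We use the equation in the whole half-space $\{t<t_0\}$. We do not
recover the results of \cite{ABDG} and \cite{FPS}, where it holds on a smaller
set, nor the monotonicity formula and the Harnack inequality of \cite{BG}.
\end{itemize}

\section{Hermite coefficients and the Mellin transform}\label{S:herm}

For a multi-index $\alpha\in\mathbb N_0^n$ let
$\He_\alpha(y)=(-1)^{|\alpha|}e^{|y|^2/2}\p^\alpha e^{-|y|^2/2}$. The polynomials
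$\He_\alpha/\sqrt{\alpha!}$ form an orthonormal basis of $L^2$ of the standard
Gaussian measure on $\Rn$. The substitution $y=x/\sqrt{2t}$ turns this measure
into $G(x,t)\,dx$, and
\begin{equation}\label{dG}
\p_x^\alpha G(x,t)=(-1)^{|\alpha|}(2t)^{-|\alpha|/2}\He_\alpha\big(x/\sqrt{2t}\big)\,G(x,t).
\end{equation}
Given $w\in L^2(\Rnn)$, we define for a.e. $t>0$
\[
w_\alpha(t)=\int_{\Rn}w(-x,-t)\,\p_x^\alpha G(x,t)\,dx,
\]
and we consider the Mellin transform
\[
\Mel w_\alpha(z)=\int_0^\infty t^{z-1}w_\alpha(t)\,dt.
\]

\begin{lemma}\label{L:planch}
Let $w$ be flat. Then $\Mel w_\alpha(z)$ converges absolutely and is holomorphic
in the half-plane $\Re z<\frac{|\alpha|+1}2$. Moreover, for $\beta>-1/2$,
\begin{equation}\label{planch}
[w]_\beta^2=\frac1{2\pi}\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}
\int_\R\Big|\Mel w_\alpha\Big(\frac{|\alpha|}2-\beta+i\eta\Big)\Big|^2d\eta.
\end{equation}
\end{lemma}

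\begin{proof}
By \eqref{dG} and Parseval's identity, for a.e. $t>0$,
\[
\int_{\Rn}|w(-x,-t)|^2G(x,t)\,dx=\sum_\alpha\frac{(2t)^{|\alpha|}}{\alpha!}|w_\alpha(t)|^2.
\]
Therefore
\begin{equation}\label{pars}
[w]_\beta^2=\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}
\int_0^\infty\big|t^{\frac{|\alpha|}2-\beta}w_\alpha(t)\big|^2\,\frac{dt}t.
\end{equation}
Since $w$ is flat, $t^cw_\alpha\in L^2(dt/t)$ for every $c\le\frac{|\alpha|+1}2$.
Now let $c<\frac{|\alpha|+1}2$. The Cauchy--Schwarz inequality, used with a
smaller exponent than $c$ on $(0,1)$ and a larger one on $(1,\infty)$, gives
$t^cw_\alpha\in L^1(dt/t)$. This proves the first assertion. For such $c$,
Plancherel's theorem in the variable $\log t$ reads
\[
\int_0^\infty|t^cw_\alpha(t)|^2\,\frac{dt}t=\frac1{2\pi}\int_\R|\Mel w_\alpha(c+i\eta)|^2\,d\eta.
\]
Inserting this in \eqref{pars} we obtain \eqref{planch}.
\end{proof}

\section{From the nonlocal operator to a multiplier}\label{S:mult}

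The next lemma is the main step. To motivate it, note that formally
$w_\alpha(t)=\p_x^\alpha e^{-tH}w(0,0)$, so that
$\Mel w_\alpha(z)/\Gamma(z)=\p_x^\alpha H^{-z}w(0,0)$. The lemma is thus a
rigorous form of the identity $H^{-z}u=H^{-z-s}(H^su)$.

\begin{lemma}\label{L:key}
Let $u\in\Dom(H^s)$, and suppose that $u$ and $f=H^su$ are flat. Then for every
$\alpha$
\begin{equation}\label{key}
\frac{\Mel u_\alpha(z)}{\Gamma(z)}=\frac{\Mel f_\alpha(z+s)}{\Gamma(z+s)},
\qquad \Re z<\frac{|\alpha|+1}2-s.
\end{equation}
\end{lemma}

\begin{proof}
For $\la>0$ and $\Re\zeta>0$ we have
\begin{equation}\label{sym}
\la^s\int_0^\infty t^{-1-s}e^{-\la/t}e^{-\zeta t}\,dt
=\zeta^s\int_0^\infty t^{s-1}e^{-\la/t}e^{-\zeta t}\,dt.
\end{equation}
Indeed, for $\zeta>0$ this is the substitution $t\mapsto\la/(\zeta t)$, and both
sides are holomorphic in $\zeta$. (It is the symmetry $K_{-s}=K_s$ of Macdonald's
function, which also lies behind the two formulas for the extension in
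\cite{ST}.) To gain decay in $t$ we apply $-\p_\la$ to \eqref{sym}, and find
\begin{equation}\label{lap}
\int_0^\infty\psi_\la(t)e^{-\zeta t}\,dt=\zeta^s\int_0^\infty\vf_\la(t)e^{-\zeta t}\,dt,
\end{equation}
where
\[
\psi_\la(t)=\Big(\frac\la t-s\Big)\la^{s-1}t^{-1-s}e^{-\la/t},\qquad
\vf_\la(t)=t^{s-2}e^{-\la/t}.
\]

Let $\Psi=\psi_\la(t)\,\p_x^\alpha G$ and $\Phi=\vf_\la(t)\,\p_x^\alpha G$,
extended by zero for $t\le0$. By \eqref{dG}, the norms of $\p_x^\alpha G(\cdot,t)$
in $L^1(\Rn)$ and $L^2(\Rn)$ are constant multiples of $t^{-|\alpha|/2}$ and
$t^{-|\alpha|/2-n/4}$. Hence $\Psi,\Phi\in L^1\cap L^2(\Rnn)$. The Fourier
transform in $x$ of $\p_x^\alpha G$ is $(2\pi i\xi)^\alpha e^{-4\pi^2|\xi|^2t}$,
so \eqref{lap} with $\zeta=\zeta(\xi,\sigma)$ gives $\hat\Psi=\zeta^s\hat\Phi$
for $\xi\ne0$. Thus $\hat u\,\hat\Psi=\hat f\,\hat\Phi$ almost everywhere. We
integrate this over $\Rnn$ and use Plancherel's theorem in the form
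$\int\hat w\,\hat g=\int w(-x,-t)g(x,t)\,dx\,dt$. The result is
\begin{equation}\label{weak}
\int_0^\infty u_\alpha(t)\psi_\la(t)\,dt=\int_0^\infty f_\alpha(t)\vf_\la(t)\,dt,
\qquad\la>0.
\end{equation}

Now let $z$ be real, with $-s<z<\frac12-s$. Euler's integral gives
\begin{align*}
\int_0^\infty\la^z\psi_\la(t)\,d\la
&=\big(\Gamma(z+s+1)-s\Gamma(z+s)\big)t^{z-1}=z\,\Gamma(z+s)\,t^{z-1},\\
\int_0^\infty\la^z\vf_\la(t)\,d\la&=\Gamma(z+1)\,t^{z+s-1},
\end{align*}
and likewise $\int_0^\infty\la^z|\psi_\la(t)|\,d\la\le(z+2s)\Gamma(z+s)t^{z-1}$.
Since $z<z+s<\frac12$, Lemma \ref{L:planch} shows that $\Mel u_\alpha(z)$ and
$\Mel f_\alpha(z+s)$ converge absolutely. We may therefore integrate \eqref{weak}
against $\la^z\,d\la$ and apply Fubini's theorem, which yields
\[
z\,\Gamma(z+s)\,\Mel u_\alpha(z)=\Gamma(z+1)\,\Mel f_\alpha(z+s).
\]
Dividing by $\Gamma(z+1)\Gamma(z+s)$ we obtain \eqref{key} on the interval
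$(-s,\frac12-s)$. Since $1/\Gamma$ is entire, Lemma \ref{L:planch} shows that
both sides of \eqref{key} are holomorphic for $\Re z<\frac{|\alpha|+1}2-s$. Hence
they agree in that half-plane.
\end{proof}

\begin{lemma}\label{L:gamma}
If $\Re z\in\frac14+\frac12\mathbb Z$, then $|\Gamma(z)/\Gamma(z+s)|\le C_s$,
with $C_s$ as in \eqref{carl}.
\end{lemma}

\begin{proof}
For any $z$ with $\Re z\ge\frac14$, the Beta integral gives
\begin{equation}\label{beta}
\Big|\frac{\Gamma(z)}{\Gamma(z+s)}\Big|
=\frac1{\Gamma(s)}\Big|\int_0^1r^{z-1}(1-r)^{s-1}dr\Big|
\le\frac{\Gamma(\frac14)}{\Gamma(\frac14+s)}.
\end{equation}
On the remaining lines we have $\Re z\le-\frac14$, so \eqref{beta} applies to
$z'=1-s-z$. By the reflection formula,
\[
\frac{\Gamma(z)}{\Gamma(z+s)}=\frac{\sin\pi(z+s)}{\sin\pi z}\cdot\frac{\Gamma(z')}{\Gamma(z'+s)}.
\]
Recall that $|\sin(a+ib)|^2=\sin^2a+\sinh^2b$ for real $a,b$. Since
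$\sin^2(\pi\Re z)=\frac12$, the quotient of sines has modulus at most $\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:carl}]
Let $f=H^su$. Since $\beta\ge\frac34$, we have $\beta-s>-\frac12$. For every
$\alpha$ and every $\eta\in\R$, the point $z=\frac{|\alpha|}2-\beta+i\eta$
therefore lies in the half-plane of Lemma \ref{L:key}. It also lies on one of the
lines of Lemma \ref{L:gamma}. Consequently,
\[
\Big|\Mel u_\alpha\Big(\frac{|\alpha|}2-\beta+i\eta\Big)\Big|
\le C_s\Big|\Mel f_\alpha\Big(\frac{|\alpha|}2-(\beta-s)+i\eta\Big)\Big|.
\]
Formula \eqref{planch}, applied to $[u]_\beta$ and to $[f]_{\beta-s}$, now gives
\eqref{carl}.
\end{proof}

\section{Absorption of the potential and the proof of Theorem \ref{main}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K>0$ with $\|V\|_{L^\infty}\le K$, and define $\delta>0$ by
\[
C_sK\delta^s=\tfrac12.
\]
Since $H^s$ commutes with translations, we may assume that $(x_0,t_0)=(0,0)$.

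\medskip

\noindent\textbf{Step 1:} \emph{$u$ and $H^su$ are flat.} Let $\beta\ge-\frac12$
and $m=2\beta+1+\frac n2>0$. The function $(1+\rho)^me^{-\rho/4}$ is bounded for
$\rho\ge0$. Taking $\rho=|x|^2/t$, we find
\[
t^{-2\beta-1}G(x,t)\le C\,(|x|^2+t)^{-m},\qquad t>0.
\]
By Definition \ref{D:van}, we have $|u(-x,-t)|^2\le C'(|x|^2+t)^m$ for a.e.
$(x,t)$ with $t>0$ in a neighborhood of the origin. In that neighborhood the
integrand of $[u]_\beta^2$ is thus bounded. Outside it, the integrand is at most
a constant times $|u(-x,-t)|^2$, which is integrable. Hence $u$ is flat. So is
$H^su$, because $|H^su|\le K|u|$.

\medskip

\noindent\textbf{Step 2:} \emph{$u=0$ a.e. in $\Rn\times(-\delta,0)$.} Set
\[
h(t)=\int_{\Rn}|u(-x,-t)|^2G(x,t)\,dx,
\]
and let $\beta=\frac k2+\frac14$ with $k\ge2$, so that $\beta>s$. Theorem
\ref{T:carl} gives $[u]_\beta^2\le C_s^2K^2[u]_{\beta-s}^2$. Multiplying by
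$\delta^{2\beta}$ and using the definition of $\delta$, we obtain
\begin{align*}
\int_0^\infty\Big(\frac\delta t\Big)^{2\beta}h(t)\,\frac{dt}t
&\le\frac14\int_0^\infty\Big(\frac\delta t\Big)^{2\beta-2s}h(t)\,\frac{dt}t\\
&\le\frac14\int_0^\delta\Big(\frac\delta t\Big)^{2\beta}h(t)\,\frac{dt}t
+\frac14\int_\delta^\infty h(t)\,\frac{dt}t.
\end{align*}
All these integrals are finite by Step 1. We can thus absorb the first term of
the last line, and conclude that
\[
\int_0^\delta\Big(\frac\delta t\Big)^{2\beta}h(t)\,\frac{dt}t\le\frac13\,[u]_0^2<\infty.
\]
The right-hand side does not depend on $\beta$. Letting $k\to\infty$, monotone
convergence forces $h=0$ a.e. in $(0,\delta)$, which is the claim.

\medskip

\noindent\textbf{Step 3:} \emph{Iteration.} By Step 2, $u=0$ a.e. in
$Q_r(0,-\delta/2)$ for small $r$. In particular, $u$ vanishes to infinite order
backward in time at $(0,-\delta/2)$. Since $\delta$ depends only on $s$ and $K$,
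we can repeat Steps 1 and 2 successively at the points $(0,-j\delta/2)$,
$j=1,2,\dots$. This gives $u=0$ a.e. in $\Rn\times(-\infty,0)$. By Lemma
\ref{L:cont} below $u$ is continuous, and so $u(\cdot,t)\equiv0$ for every
$t\le0$.
\end{proof}

\section{Appendix}\label{S:app}

It remains to prove that solutions are continuous. We use the parabolic version
of the standard comparison between Riesz and Bessel potentials, for which see
\cite[Chapter V]{S}.

\begin{lemma}\label{L:cont}
If $V\in L^\infty(\Rnn)$ and $u\in\Dom(H^s)$ solves \eqref{eq}, then $u$
coincides a.e. with a bounded continuous function.
\end{lemma}

\begin{proof}
Consider the kernels
\[
J(x,t)=\frac{t^{s-1}e^{-t}}{\Gamma(s)}\,G(x,t),\qquad
R(x,t)=\frac s{\Gamma(1-s)}\,\frac{1-e^{-t}}{t^{1+s}}\,G(x,t),
\]
extended by zero for $t\le0$. For $\Re\zeta>0$ we have the classical formulas
\[
\zeta^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\zeta t}\,dt,\qquad
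\zeta^s=\frac s{\Gamma(1-s)}\int_0^\infty\frac{1-e^{-\zeta t}}{t^{1+s}}\,dt.
\]
They show that $\|J\|_{L^1}=\|R\|_{L^1}=1$, that $\hat J=(1+\zeta)^{-s}$, and
that $\hat R=(1+\zeta)^s-\zeta^s$. Hence \eqref{eq} implies
\begin{equation}\label{volt}
u=J*(Vu+R*u).
\end{equation}
The map $u\mapsto Vu+R*u$ is bounded on every $L^p(\Rnn)$. Moreover,
$\int_{\Rn}G^q\,dx=c\,t^{-n(q-1)/2}$, so $J\in L^q(\Rnn)$ whenever
$(1-s)q+\frac n2(q-1)<1$. This holds for all $q>1$ close enough to $1$. We can
therefore fix an integer $\ell\ge2$ such that $J\in L^q(\Rnn)$ for
$\frac1q=1-\frac1{2\ell}$.

By \eqref{volt} and Young's inequality, $u\in L^{2\ell/j}$ implies
$u\in L^{2\ell/(j-1)}$ for $2\le j\le\ell$. Starting from $u\in L^2$, which is
the case $j=\ell$, we reach $u\in L^{2\ell}$. Then \eqref{volt} represents $u$ as
the convolution of two functions in the dual spaces $L^q$ and $L^{2\ell}$. Such a
convolution is bounded and continuous.
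\end{proof}

\begin{rmrk}
Formula \eqref{volt} also propagates zeros forward in time. Suppose that $u=0$
for $t\le T$, and let $A=\|u\|_{L^2(\Rn\times(T,T+\ve))}$. Since $J$ and $R$
vanish for $t\le0$, Young's inequality gives
\[
A\le\|J\|_{L^1(\Rn\times(0,\ve))}\,(\|V\|_{L^\infty}+1)\,A
\le\frac{\ve^s(\|V\|_{L^\infty}+1)}{\Gamma(1+s)}\,A.
\]
Thus $A=0$ for some $\ve>0$ independent of $T$. Iterating, we see that under the
hypotheses of Theorem \ref{main} one has $u\equiv0$ in all of $\Rnn$. For the
potentials of \cite{BG} this was proved in \cite{BG2}.
\end{rmrk}

\end{document}
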